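\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\uu}{\mathbf u}
\newcommand{\FF}{\mathbf F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cX}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Convergence to a hydrostatic state]{Convergence to a single hydrostatic state for
the compressible Navier--Stokes system with potential temperature transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

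\subjclass[2020]{35Q35, 35B40, 35D30, 76N10}
\keywords{Large-time behavior; Weak solutions; Stratified compressible flows; Vacuum}

\begin{abstract}
We settle the problem of convergence to equilibrium for the compressible Navier--Stokes
system with potential temperature transport and gravity in a horizontally periodic layer,
in dimensions $d=2,3$ and for adiabatic exponents $d/2<\gamma<3$. The equilibria form an
infinite-dimensional family, and the conserved quantities do not select one of them. We
prove that every finite energy weak solution nevertheless converges to a single
hydrostatic state. The pressure variable converges strongly and the density weakly. The
data may be large, discontinuous and unstably stratified, and both the data and the limit
may contain vacuum. The proof reduces the flow to a one-dimensional equation driven by the
pressure on the upper wall, which is then controlled by Young integration on dyadic layers.
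\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and the main results}

Whether a viscous gas that is stratified by gravity and conducts no heat must settle into
one definite state of rest is a basic question, which to our knowledge has been open for
large data in more than one space dimension. A standard model for such a gas is
\begin{equation}\label{sys}
\left\{\begin{aligned}
&\partial_t\rho+\dv(\rho\uu)=0,\\
&\partial_tZ+\dv(Z\uu)=0,\\
&\partial_t(\rho\uu)+\dv(\rho\uu\otimes\uu)-\mu\Delta\uu-(\mu+\mu')\nabla\dv\uu
 +\nabla Z^\gamma=-g\rho\,e_d,\\
&\uu|_{\partial\Omega}=0 .
\end{aligned}\right.
\end{equation}
Here $\rho$ is the density, $\uu$ is the velocity, and $Z=\rho\theta$, where the potential
temperature $\theta$ is transported by the flow. The gas fills the layer
\[
\Omega=\T^{d-1}\times(0,1),\qquad \T=\R/\mathbb Z,\qquad d=2,3,
\]
whose points are written $x=(x_h,z)$. The constant $g>0$ is the gravitational acceleration,
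$e_d$ is the upward unit vector, $\mu>0$ and $2\mu+d\mu'>0$. The system is used in
meteorology and astrophysics \cite{Klein,FKNZ}. It is also known as the Navier--Stokes
system with entropy transport.

The rest states of \eqref{sys} are the \emph{hydrostatic states}
\begin{equation}\label{hydro}
\uu=0,\qquad (\rho,Z)=(\rho_\infty,Z_\infty)(z),\qquad
\frac{d}{dz}Z_\infty^\gamma=-g\rho_\infty .
\end{equation}
They depend on an arbitrary function of $z$. The integrals $\int\rho\,G(\theta)\,dx$ are
formally conserved, but they do not record the order in which the layers of the gas are
stacked. Thus the conservation laws cannot identify the limit.

\vskip .1in
We recall the results closest to ours. If $\theta$ is constant, \eqref{sys} is the
barotropic Navier--Stokes system. Feireisl and Petzeltov\'a \cite{FP} and Novotn\'y and
Stra\v skraba \cite{NS} proved that its weak solutions stabilize under a potential force.
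Exponential rates were obtained by Peng and Shi \cite{PS} without force, and by Song and
Xiong \cite{SX} for large potentials and equilibria without vacuum. For heat-conducting
fluids we refer to \cite{FP2}. These results rely on the fact that very few equilibria, in
most cases only one, are compatible with the data.

For variable $\theta$, global weak solutions with large data were constructed by Maltese,
Mich\'alek, Mucha, Novotn\'y, Pokorn\'y and Zatorska \cite{MM}. Much less is known about
their behavior as $t\to\infty$, and the results that we know for this system and its
relatives concern $g=0$. Small global strong solutions were obtained by Zhai, Li and Zhou
\cite{ZLZ}, and by Dong, Wu and Zhai \cite{DWZ} for a non-resistive MHD system with two
transported densities. Li, Sun and Zatorska \cite{LSZ} proved convergence for a two-fluid
model with large data in one dimension. In three dimensions, Vasseur and Zatorska
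\cite{VZ} recently proved that measurable two-fluid equilibria are stable among weak
solutions on finite time intervals.

With gravity, the same difficulty already appears in the two-dimensional Boussinesq
equations without thermal diffusion. It is known from \cite{DWZZ,KMZ,AKZ,BCN} that, for
large data, the velocity tends to zero and the buoyancy is asymptotically balanced by a
pressure gradient. Such statements do not exclude a slow and endless drift along the set
of hydrostatic states.

\vskip .1in
In this paper we exclude such a drift for \eqref{sys}. We work with the following solutions.

\begin{definition}\label{def}
Let $\gamma>d/2$. A triple $(\rho,Z,\uu)$ is a finite energy weak solution of \eqref{sys}
if the following conditions hold.
\begin{itemize}
\item[(i)] The functions $\rho,Z\in C([0,\infty);L^1)$ are nonnegative, and
$\kappa^{-1}Z\le\rho\le\kappa Z$ for some $\kappa\ge1$. There is $a>\gamma$ such that, for
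all $T>0$,
\[
Z\in L^a((0,T)\times\Omega),\qquad \uu\in L^2(0,T;H^1_0),\qquad
\rho\uu\in C_w([0,T];L^{\frac{2\gamma}{\gamma+1}}).
\]
\item[(ii)] The momentum equation holds in distributions. For $f=\rho$ and $f=Z$, the
continuity equation and its renormalized form
\begin{equation}\label{ren}
\partial_tb(f)+\dv(b(f)\uu)=\big(b(f)-fb'(f)\big)\dv\uu
\end{equation}
hold against test functions that are smooth up to $\partial\Omega$. Here $b$ is any
function in $C^1[0,\infty)$ that is constant for large arguments.
\item[(iii)] There is $E_0<\infty$ such that, for almost all $t>0$,
\begin{equation}\label{energy}
E(t)+\mu\int_0^t\|\nabla\uu\|_{L^2}^2\,d\tau\le E_0,\qquad
E:=\int_\Omega\Big(\frac12\rho|\uu|^2+\frac{Z^\gamma}{\gamma-1}+g\rho z\Big)dx .
\end{equation}
\end{itemize}
\end{definition}

The construction of \cite{MM} gives such solutions for all finite energy data with
$\kappa^{-1}Z_0\le\rho_0\le\kappa Z_0$. It is written for smooth bounded domains and is
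unchanged by horizontal periodicity; see \cite[Remark 1]{MM} for the force and for $d=2$.
Our results use only Definition \ref{def}.

Fix a smooth concave function $T_1$ with $T_1(s)=s$ for $s\le1$ and $T_1(s)=2$ for
$s\ge3$, and put $T_k(s)=kT_1(s/k)$. We first show that the defect of hydrostatic balance
is dissipated together with the velocity.

\begin{proposition}[Hidden dissipation]\label{prop}
Let $\gamma>d/2$ and let $(\rho,Z,\uu)$ be a finite energy weak solution. There are
$K>\kappa$ and $\vartheta>0$ such that
\[
\FF:=-\nabla T_K(Z)^\gamma-gT_K(\rho)e_d,\qquad
\cX(t):=\int_{\{Z>K/\kappa\}}Z^{\gamma+\vartheta}\,dx
\]
satisfy $\int_0^\infty\big(\|\FF\|_{H^{-1}}^2+\cX\big)\,dt<\infty$.
\end{proposition}

Our main result is the following.

\begin{theorem}[Convergence to a single state]\label{main}
Let $d\in\{2,3\}$ and $d/2<\gamma<3$. For every finite energy weak solution of \eqref{sys}
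there is a hydrostatic state \eqref{hydro}, with $\rho_\infty\in L^\infty(0,1)$ and
$\kappa^{-1}Z_\infty\le\rho_\infty\le\kappa Z_\infty$, such that, as $t\to\infty$,
\begin{align*}
Z(t)&\to Z_\infty&&\text{strongly in }L^a(\Omega)\text{ for all }1\le a<\gamma,\\
\rho(t)&\rightharpoonup\rho_\infty&&\text{weakly in }L^\gamma(\Omega),\\
(\rho\uu)(t)&\rightharpoonup0&&\text{weakly in }L^{\frac{2\gamma}{\gamma+1}}(\Omega).
\end{align*}
\end{theorem}

No smallness, regularity or stable stratification is required of the data. There is no
condition on the total mass either, so the limit may have vacuum near the lid $\{z=1\}$.

\subsection{Strategy of the proof of Theorem \ref{main}}
The energy inequality and Proposition \ref{prop} give a function $\delta\in L^2(0,\infty)$
that controls the velocity and the distance to hydrostatic balance. The solution moves with
speed $O(\delta)$, which need not be integrable. We therefore look for quantities whose
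time derivative is $O(\delta^2)$.

As in \cite{DWZ,ZLZ}, we take the pressure, which obeys a closed equation, as the damped
unknown. We show that it is close to a hydrostatic profile $q(z,t)$. Let $Q$ be this profile
written in the mass coordinate of $Z$, and let $\Pi(t)=q(1,t)$ be the pressure on the lid.
With
\[
\alpha:=1-\frac1\gamma ,
\]
we obtain
\begin{equation}\label{formal}
\partial_t\big(Q^\alpha+O(\delta)\big)=\alpha Q^{\alpha-1}\Pi'+O(\delta^2).
\end{equation}
Two difficulties remain. The last error is small only in $H^{-2}$, while $Q$ has only one
derivative, so \eqref{formal} cannot be multiplied by functions of $Q$. Moreover, $\Pi'$ is
only $O(\delta)$.

We overcome both by measuring time with the dissipation $\omega(s,t)=\int_s^t\delta^2$.
Interpolation between $H^{-2}$ and $H^1$ yields increments of size $\omega^{2/3}$ in
$H^{-1}$. Hence \eqref{formal} can be handled by Young integration, provided that the
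increments of $\Pi$ are $O(\omega^\beta)$ with $\beta>1/3$. We derive this last bound from
the fact that the volume of $\Omega$ is fixed. When $\Pi$ is small, the gas is close to
vacuum at the lid, and the argument has to be carried out on dyadic layers. This is the
only place where $\gamma<3$ is needed.

\vskip .1in
If the energy is monotone, the convergence of $Z$ and of the velocity holds in the energy norm.

\begin{theorem}[Convergence in the energy norm]\label{main2}
In the setting of Theorem \ref{main}, assume that $E$ is nonincreasing outside a null set
of times. Then
\[
\operatorname*{ess\,lim}_{t\to\infty}
\big(\|\sqrt\rho\,\uu(t)\|_{L^2}+\|Z(t)-Z_\infty\|_{L^\gamma}\big)=0 .
\]
\end{theorem}

\begin{remark}
We claim neither a rate in time nor strong convergence of $\rho$. The limit need not be
stably stratified, since every hydrostatic state is a stationary solution.
\end{remark}

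\begin{remark}
Consider planar non-resistive MHD under gravity, with gas pressure $A\rho^2$ and a magnetic
field of strength $B$ normal to the plane of motion. Both $\rho$ and $B$ solve the
continuity equation and are square integrable. By \cite{DL}, $Z=(A\rho^2+B^2/2)^{1/2}$
solves it too. If $|B|\le C\rho$, this is \eqref{sys} with $\gamma=2$, and Theorem
\ref{main} gives a single limiting profile of the total pressure.
\end{remark}

Section 2 collects the tools, including a stability lemma for equations of the form
\eqref{formal}. Proposition \ref{prop} is proved in Section 3, Theorem \ref{main} in
Section 4, and Theorem \ref{main2} in Section 5.

\medskip
We end with some notation. The horizontal average of $f$ is
$\bar f(z)=\int_{\T^{d-1}}f\,dx_h$. The space $H^{-1}$ is the dual of $H^1_0$, which is
normed by $\|\nabla\cdot\|_{L^2}$, and $a'$ is the exponent conjugate to $a$. We write
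$f\lesssim f'$ for $f\le Cf'$, and $f\approx f'$ for a two-sided bound. Constants may
depend on the coefficients of \eqref{sys}, on $\kappa$, on $E_0$ and on the conserved mass
\[
S:=\int_\Omega Z\,dx,
\]
which we assume positive. They do not depend on time or on the scales $h,\lambda,\sigma$
introduced below.

\section{Preliminaries}

We first recall the Bogovskii operator; see \cite{GHH} or \cite[Theorem 10.11]{FN}. Its
construction by a partition of unity applies to the periodic layer as well.

\begin{lemma}\label{bog}
Let $D$ be $\Omega$ or a box, and let $f_D$ denote the mean of $f$ on $D$. There is a linear
operator $\cB$ such that $\dv\cB f=f-f_D$ and, for $1<a<\infty$,
\[
\|\cB f\|_{W^{1,a}_0}\lesssim\|f\|_{L^a},\qquad
\|\cB f\|_{L^a}\lesssim\|f\|_{(W^{1,a'})^*}.
\]
\end{lemma}

Suppose that $f\in L^2(D)$ and $\nabla f=G_1+G_2$, with $G_1\in H^{-1}$ and
$G_2\in L^\infty$. Setting $f_i=-\cB^*G_i$, we get by duality
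\begin{equation}\label{split}
f=f_D+f_1+f_2,\qquad \|f_1\|_{L^2}\lesssim\|G_1\|_{H^{-1}},\qquad
\|f_2\|_{W^{1,a}}\lesssim\|G_2\|_{L^a}.
\end{equation}
We also use that the inverse $(-\Delta)^{-1}$ of the Dirichlet Laplacian on $\Omega$ maps
$W^{-1,a}$ to $W^{1,a}_0$ and $L^a$ to $W^{2,a}$ for $1<a<\infty$.

Next we give two interpolation inequalities on the unit interval.

\begin{lemma}\label{interp}
Let $\|f\|_{H^1(0,1)}\le1$. Then $|\int_0^1f|\lesssim\|f\|_{H^{-1}}^{3/4}$. If moreover
$0<\eps\le1$ and
\[
\Big|\int_0^1f\psi\Big|\le\eps\|\psi\|_{H^2}+\eps'\|\psi\|_{H^1}
\qquad\text{for all }\psi\in C_c^\infty(0,1),
\]
then $\|f\|_{H^{-1}}\lesssim\eps^{2/3}+\eps'$.
\end{lemma}

\begin{proof}
Fix $\chi\in C_c^\infty(0,1)$ with $\int\chi=1$, and let $G$ be the primitive of $f$ with
$\int G\chi=0$. For $\varphi\in H^1_0$ we have $\int G\varphi=-\int f\psi$, where
$\psi\in H^2_0$ and $\psi'=\varphi-\chi\int\varphi$. Hence
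$\|G\|_{L^2}\approx\|f\|_{H^{-1}}$ and $\|G\|_{H^2}\lesssim1$. The first claim follows from
$\|G\|_{L^\infty}\lesssim\|G\|_{L^2}^{3/4}\|G\|_{H^2}^{1/4}$.

For the second claim, let $G_n$ be the $L^2$ projection of $G$ onto the functions that are
affine on each interval $(\frac jn,\frac{j+1}n)$. Then $\|G-G_n\|_{L^2}\lesssim n^{-2}$. The
function $\varphi(y)=G_n(y)\sin^2(n\pi y)$ lies in $H^1_0$, and
$\|\varphi\|_{H^1}\lesssim n\|G_n\|_{L^2}$. Therefore
\[
\|G_n\|_{L^2}^2\lesssim\int G_n\varphi\lesssim(n\eps+\eps'+n^{-2})\|G_n\|_{L^2}.
\]
It remains to choose $n\approx\eps^{-1/3}$.
\end{proof}

In the rest of this section, $I$ is a compact interval and $\delta:I\to(0,\infty]$ is square
integrable. We write
\[
\omega(s,t)=\Big|\int_s^t\delta^2\,d\tau\Big|,\qquad \omega(I)=\int_I\delta^2\,d\tau .
\]

\begin{lemma}\label{good}
Let $\eta>0$. If $\delta>\eta$ on $I$, then $\int_I\delta\le\omega(I)/\eta$. Otherwise, for
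each $t\in I$ there is $t'\in I$ with $\delta(t')\le\eta$ and
$|\int_t^{t'}\delta|\le2\omega(I)/\eta$.

In particular, suppose that $|f(t)-f(s)|\le|\int_s^t\delta|$ on $I$, and that
$|f(t)-f(s)|\le\eps$ whenever $\delta(s),\delta(t)\le\eta$. Then
$\osc_If\le\eps+4\omega(I)/\eta$.
\end{lemma}

\begin{proof}
Use $\delta\le\delta^2/\eta$ on $\{\delta>\eta\}$, and take $t'\in\{\delta\le\eta\}$ at
almost minimal distance from $t$.
\end{proof}

Young's inequality \cite{Young} states that if $|f(\tau)-f(\tau')|\le\omega(\tau,\tau')^a$
and $|p(\tau)-p(\tau')|\le\omega(\tau,\tau')^\beta$ on $[s,t]$, with $a,\beta\in(0,1]$ and
$a+\beta>1$, then
\begin{equation}\label{young}
\Big|\int_s^t(f-f(s))\,dp\Big|\le C_{a,\beta}\,\omega(s,t)^{a+\beta}.
\end{equation}
We need a version that allows errors of size $\delta$.

\begin{lemma}\label{young2}
Let $\frac13<\beta\le\frac12$, $I=[s,t]$ and $\omega(I)\le1$. Let $f,p$ be absolutely
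continuous with $|f'|,|p'|\le\delta$. Suppose that, for all $\tau,\tau'\in I$,
\[
|f(\tau)-f(\tau')|\le\omega(\tau,\tau')^{2/3}+\delta(\tau)+\delta(\tau'),\qquad
|p(\tau)-p(\tau')|\le\omega(\tau,\tau')^\beta .
\]
Then $|\int_s^t(f-f(s))\,dp|\le C_\beta\,\omega(I)^{5/6}$.
\end{lemma}

\begin{proof}
Write $\omega=\omega(I)$. If $t-s\le1$, the integral is at most $(\int_I\delta)^2\le\omega$.
Otherwise, following McShane's formula \cite{McS}, set
\[
\hat f(\tau)=\inf_{\tau'\in I}\big(f(\tau')+\delta(\tau')+\omega(\tau,\tau')^{2/3}\big).
\]
Then $|\hat f(\tau)-\hat f(\tau')|\le\omega(\tau,\tau')^{2/3}$ and $|\hat f-f|\le\delta$.
There is $s'\in[s,s+1]$ with $\delta(s')\le\omega^{1/2}$, and comparison with the values at
$s'$ gives $|\hat f(s)-f(s)|\le3\omega^{1/2}$. Now write
\[
f-f(s)=(\hat f-\hat f(s))+(f-\hat f)+(\hat f(s)-f(s)).
\]
By \eqref{young}, the three terms contribute at most $C\omega^{2/3+\beta}$, $\omega$ and
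$3\omega^{1/2+\beta}$.
\end{proof}

The equation $\partial_tQ^\alpha=\alpha Q^{\alpha-1}p'$ says that $Q-p$ is constant in time.
The last lemma of this section shows that this survives errors in $H^{-2}$. We compare $Q$
with the flow generated by $p$, as in the Doss--Sussmann method \cite{Doss,Sus}.

\begin{lemma}\label{driven}
Let $\Lambda\ge1$, $\frac13<\beta\le\frac12$, $Q:(0,1)\times I\to[\Lambda^{-1},\Lambda]$ and
$p:I\to\R$. Assume that, for all $s\le t$ in $I$ and all $\psi\in C_c^\infty(0,1)$,
\begin{gather}
|p(t)-p(s)|+\|Q(t)-Q(s)\|_{L^1}\le\Lambda\int_s^t\delta,\qquad
\|Q(t)\|_{H^1}\le\Lambda\ \text{ if }\delta(t)\le1,\label{H1}\\
\begin{aligned}
&\Big|\int_0^1\psi\Big(Q(t)^\alpha-Q(s)^\alpha-\alpha\int_s^tQ^{\alpha-1}dp\Big)dy\Big|\\
&\hspace{3cm}\le\Lambda\,\omega(s,t)\|\psi\|_{H^2}+\Lambda(\delta(s)+\delta(t))\|\psi\|_{H^1},
\end{aligned}\label{H2}\\
|p(t)-p(s)|\le\omega(s,t)^\beta.\label{H3}
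\end{gather}
There are $\omega_0,C>0$, depending only on $\Lambda,\alpha,\beta$, such that if
$\omega(I)\le\omega_0$, then $m=Q-p$ satisfies
\begin{equation}\label{mest}
\|m(t)-m(s)\|_{H^{-1}}\le C\big(\omega(s,t)^{2/3}+\delta(s)+\delta(t)\big)
\qquad(s,t\in I).
\end{equation}
\end{lemma}

\begin{proof}
After subtracting a constant from $p$ we have $|p|\le\omega_0^\beta$, so that
$(2\Lambda)^{-1}\le m\le2\Lambda$ for small $\omega_0$. Put $\Phi_0(m)=m$ and
$\Phi_j(m)=\binom\alpha jm^{\alpha-j}$ for $j\ge1$. Define
\begin{align*}
A(s,t)&=\alpha\int_s^t\Big[(m(\tau)+p(\tau))^{\alpha-1}-(m(s)+p(\tau))^{\alpha-1}\Big]dp(\tau)\\
&=\sum_{j\ge1}\int_s^t\big[\Phi_j(m(\tau))-\Phi_j(m(s))\big]\,d\big(p(\tau)^j\big),
\end{align*}
and
\[
D:=(m(t)+p(t))^\alpha-(m(s)+p(t))^\alpha
=Q(t)^\alpha-Q(s)^\alpha-\alpha\int_s^tQ^{\alpha-1}dp+A(s,t).
\]
Suppose that $\delta(s),\delta(t)\le1$. Then $\|D\|_{H^1}\le C$. By the mean value formula,
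$\Phi_j(m(t))-\Phi_j(m(s))=a_jD$ with $\|a_j\|_{H^1}\le C^{j+1}$. Functions in $H^1(0,1)$
are multipliers of $H^{-1}$. Thus \eqref{H2} and Lemma \ref{interp} give, for all $j\ge0$,
\begin{equation}\label{Phi}
\|\Phi_j(m(t))-\Phi_j(m(s))\|_{H^{-1}}
\le C^{j+1}\big(\omega(s,t)^{2/3}+\delta(s)+\delta(t)+\|A(s,t)\|_{H^{-1}}\big).
\end{equation}
If $\delta(s)>1$ or $\delta(t)>1$, then \eqref{Phi} follows from the bounds on $m$. So it
suffices to prove
\begin{equation}\label{area}
\|A(s,t)\|_{H^{-1}}\le\omega(s,t)^{2/3}\qquad\text{whenever }0\le t-s\le n,
\end{equation}
by induction on $n$. We abbreviate $\omega=\omega(s,t)$.

For $n=1$, \eqref{H1} gives $\|A\|_{L^1}\le C(\int_s^t\delta)^2\le C\omega$, which implies
\eqref{area}. Assume \eqref{area} for $n$, and let $n<t-s\le n+1$. With $s'=s+1$,
\[
A(s,t)=A(s,s')+A(s',t)
+\sum_{j\ge1}\big[\Phi_j(m(s'))-\Phi_j(m(s))\big]\big[p(t)^j-p(s')^j\big].
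\]
By \eqref{H1} and \eqref{H3}, the sum is bounded in $L^1$ by $C\omega^{1/2+\beta}$. Hence
$\|A\|_{H^{-1}}\le3\omega^{2/3}$ for all pairs of times at distance at most $n+1$, and for
these pairs the last term in \eqref{Phi} can be dropped. Given $\|\psi\|_{H^1_0}\le1$, we
apply Lemma \ref{young2} to suitable multiples of $\int\psi\,\Phi_j(m(\tau))\,dy$ and
$p(\tau)^j$. Summing over $j$, we find
\[
\|A(s,t)\|_{H^{-1}}\le\sum_{j\ge1}C^{j+1}j\,\omega_0^{\beta(j-1)}\,\omega^{5/6}
\le\omega^{2/3}
\]
if $\omega_0$ is small. The choice of $\omega_0$ does not depend on $n$, so the induction is
complete.
\end{proof}

\section{The proof of Proposition \ref{prop}}

Since $\gamma>d/2$, we can fix $6\le a_1\le a_2<\infty$, with $a_1=6$ if $d=3$, and define
$a_3$, so that
\[
\frac1\gamma+\frac2{a_1}+\frac1{a_2}\le1,\qquad \frac1{a_3}=\frac1{a_1}+\frac1{a_2}.
\]
Set $\vartheta=\gamma/a_2$. By \eqref{energy} and $H^1\hookrightarrow L^{a_1}$,
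\[
\|\rho\uu\|_{L^1}\lesssim1,\qquad \|\rho\uu\|_{L^{a_3'}}\lesssim\|\nabla\uu\|_{L^2},\qquad
\|\rho\uu\otimes\uu\|_{L^{a_2'}}\lesssim\|\nabla\uu\|_{L^2}^2 .
\]

{\bf Step 1.} Admissible test functions. Let $\varphi\in L^\infty(0,\infty;W^{1,a}_0)$ for
all $a<\infty$, and suppose that
\begin{equation}\label{adm}
\|\nabla\varphi\|_{L^{a_2}}\lesssim1,\qquad
\|\partial_t\varphi\|_{L^{a_3}}\lesssim\|\nabla\uu\|_{L^2}.
\end{equation}
By Definition \ref{def}(i) and density, $\varphi$ can be used in the momentum equation. The
boundary terms in time are bounded, and the inertial terms are bounded by
$C\int_0^\infty\|\nabla\uu\|_{L^2}^2\,dt$. Thus, uniformly in $T$,
\begin{equation}\label{test}
\int_0^T\!\!\int_\Omega\big(Z^\gamma\dv\varphi-g\rho\varphi_d\big)\,dx\,dt
\lesssim1+\int_0^T\|\nabla\uu\|_{L^2}\|\nabla\varphi\|_{L^2}\,dt .
\end{equation}
To verify \eqref{adm} we use the following observation. If $|b(f)|+|fb'(f)|\lesssim1+f^\vartheta$
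in \eqref{ren}, then $b(f)$ and $fb'(f)$ are bounded in $L^{a_2}$. The Lebesgue space with
reciprocal exponent $\frac12+\frac1{a_2}$ embeds in $(W^{1,a_3'})^*$, because
$\frac12-\frac1d\le\frac1{a_1}$. Therefore
\begin{equation}\label{dtb}
\|\partial_tb(f)\|_{(W^{1,a_3'})^*}\lesssim\|\nabla\uu\|_{L^2}.
\end{equation}

{\bf Step 2.} Large values of $Z$. Let $\chi$ be smooth and nondecreasing, equal to $0$ on
$[0,1]$ and to $1$ on $[2,\infty)$. For $M\ge1$ and $n\ge2M$, put
\[
b=\chi(Z/M)\,T_n(Z)^\vartheta,\qquad \varphi=\cB b,\qquad Y=\int_\Omega Z^\gamma b\,dx .
\]
Test functions of this type go back to Lions \cite{Lions}. By Lemma \ref{bog} and
\eqref{dtb}, the bounds \eqref{adm} hold uniformly in $n$. Moreover,
\[
\|b\|_{L^1}\le M^{-\gamma}Y,\qquad \|b\|_{L^2}^2\le M^{\vartheta-\gamma}Y,\qquad
\int_{\{Z>2M\}}Z^\gamma\,dx\lesssim\min(Y,1).
\]
Since $L^1\hookrightarrow(W^{1,6})^*$, we have $\|\varphi\|_{L^1}\lesssim\|b\|_{L^1}$. Since
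$a_1'\le\min(\gamma,2)$, it follows that
\[
\int_\Omega\rho|\varphi|\,dx
\lesssim M\|\varphi\|_{L^1}+\|Z1_{\{Z>2M\}}\|_{L^{a_1'}}\|\varphi\|_{L^{a_1}}
\lesssim\big(M^{1-\gamma}+M^{\frac{\vartheta-\gamma}2}\big)Y .
\]
Also $\int Z^\gamma\dv\varphi\,dx\ge(1-CM^{-\gamma})Y$. The constants in these two estimates
do not depend on $M$. We fix $M$ so large that the left-hand side of \eqref{test} is at least
$\frac12\int_0^TY\,dt$. As $\|\nabla\varphi\|_{L^2}\lesssim Y^{1/2}$, we obtain
$\int_0^TY\,dt\lesssim1$. Letting $n,T\to\infty$ and setting $K=2\kappa M$, we conclude that
$\cX\in L^1(0,\infty)$.

{\bf Step 3.} The force. From now on we write
\begin{equation}\label{trunc}
r=T_K(\rho),\qquad \xi=T_K(Z),\qquad P=\xi^\gamma,\qquad\text{so that}\quad
\FF=-\nabla P-gre_d .
\end{equation}
The functions $r,\xi,P$ are bounded, and $(r,\xi)=(\rho,Z)$ on $\{Z\le K/\kappa\}$. Take
$\varphi=(-\Delta)^{-1}\FF$. It is bounded in every $W^{1,a}_0$. The second bound in
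\eqref{adm} follows from \eqref{dtb} for $P$ and $r$, by duality with the $W^{2,a_3'}$
estimate for $(-\Delta)^{-1}$. We have
\begin{equation}\label{force}
\int_\Omega(Z^\gamma\dv\varphi-g\rho\varphi_d)\,dx
=\|\FF\|_{H^{-1}}^2+\int_\Omega(Z^\gamma-P)\dv\varphi\,dx+O(\cX).
\end{equation}
By \eqref{split}, $P=P_1+P_2$ with $\|P_1\|_{L^2}\lesssim\|\FF\|_{H^{-1}}$ and
$\|P_2\|_{W^{1,6}}\lesssim1$. In particular, $P_2$ and $P_1$ are bounded. Let
$\varphi_1=-(-\Delta)^{-1}\nabla P_1$. Then $\varphi-\varphi_1$ is bounded in
$W^{2,6}\hookrightarrow W^{1,\infty}$. With $a=1+\vartheta/\gamma<2$, we also have
\[
\|Z^\gamma-P\|_{L^a}^a\le\cX,\qquad
\|\nabla\varphi_1\|_{L^{a'}}^{a'}\lesssim\|P_1\|_{L^{a'}}^{a'}\lesssim\|\FF\|_{H^{-1}}^2 .
\]
Hence the integral on the right of \eqref{force} is bounded in absolute value by
$C\cX+\frac12\|\FF\|_{H^{-1}}^2$. Since $\|\nabla\varphi\|_{L^2}=\|\FF\|_{H^{-1}}$, inequality
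\eqref{test} and Step 2 give $\int_0^\infty\|\FF\|_{H^{-1}}^2\,dt<\infty$. \qed

\section{The proof of Theorem \ref{main}}

We keep the notation \eqref{trunc} and set
\[
\delta(t)=e^{-t}+\|\nabla\uu(t)\|_{L^2}+\|\FF(t)\|_{H^{-1}}+\cX(t)^{1/2},
\]
with $\delta(t)=\infty$ on the null set where $\uu(t)$ is not defined. By Proposition
\ref{prop}, $\delta\in L^2(0,\infty)$. We define $\omega$ as in Section 2. The concavity of
$T_K$ gives $\kappa^{-1}\xi\le r\le\kappa\xi$, and \eqref{ren} gives
\begin{equation}\label{treq}
\left\{\begin{aligned}
&\partial_tr+\dv(r\uu)=f_1,\\
&\partial_t\xi+\dv(\xi\uu)=f_2,\\
&\partial_tP+\dv(P\uu)+(\gamma-1)P\dv\uu=f_3,
\end{aligned}\right.
\qquad \|f_i\|_{L^1}\lesssim\min(\delta,\delta^2).
\end{equation}
Indeed, $|f_i|\lesssim1_{\{Z>K/\kappa\}}|\nabla\uu|$, and this set has measure at most $\cX$.

\subsection{Estimates of the pressure}
Define the lid pressure, the hydrostatic profile and the deviation from it by
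\[
\Pi(t)=\int_\Omega(P-gzr)\,dx,\qquad q(z,t)=\Pi(t)+g\int_z^1\bar r\,dz',\qquad W=P-q .
\]
Then $\int_\Omega W\,dx=0$. The function $q$ is bounded, nonincreasing and Lipschitz in $z$,
uniformly in $t$. By \eqref{treq},
\begin{equation}\label{qt}
\partial_tq=\Pi'+g\,\overline{ru_d}+g\int_z^1\bar f_1\,dz',\qquad
|\Pi'|+\|\partial_tq\|_{L^\infty}\lesssim\delta .
\end{equation}
Here and below we use $\sup_z\|\uu(\cdot,z)\|_{L^2(\T^{d-1})}\le\delta$. For $0<h\le1$, let
$\Omega_h=\T^{d-1}\times(1-h,1)$.

\begin{lemma}\label{press}
At every time, for all $f\in H^1_0(0,1;L^2(\T^{d-1}))$ and all $0<h\le1$,
\begin{align}
&\|\overline W\|_{L^2}\le\delta,\qquad
\Big|\int_\Omega Wf\,dx\Big|\lesssim\delta\|\partial_zf\|_{L^2},\label{W1}\\
&\|W\|_{L^3}^2\lesssim\delta,\label{W2}\\
&\|W\|_{L^2(\Omega_h)}^2\lesssim\delta\|r\|_{L^2(\Omega_h)}+\delta^2h^{-2}.\label{W3}
\end{align}
\end{lemma}

\begin{proof}
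We have $\nabla W=-\FF-g(r-\bar r)e_d$. Testing this identity with
$e_d\int_0^z\overline W\,dz'\in H^1_0$ gives the first bound in \eqref{W1}. Testing it with the
horizontal field $\nabla_h\Delta_h^{-1}(f-\bar f)\in H^1_0$ gives
$|\int W(f-\bar f)|\lesssim\delta\|\partial_zf\|_{L^2}$. The second bound in \eqref{W1} follows.

Let $\ell=h/n$ with $n\in\mathbb N$, and cut $\Omega_h$ into congruent boxes $D$ of height
$\ell$ and comparable width. Put $\chi(z)=\sin^2(\pi(1-z)/\ell)$. We apply \eqref{split} on
each box, after rescaling, with $a=2$ and $a=6$. Since
$\sum_D\|\FF\|_{H^{-1}(D)}^2\le\delta^2$, we obtain $W=W_0+W_1+W_2$ on $\Omega_h$, where $W_0$
is constant on each box and
\[
\|W_1\|_{L^2}\lesssim\delta,\qquad \|W_2\|_{L^2}\lesssim\ell\|r\|_{L^2(\Omega_h)},\qquad
\|W_2\|_{L^\infty}\lesssim\ell .
\]
By adjusting $W_0$ we may assume that $\int_D\chi W_1=\int_D\chi W_2=0$ for every $D$. Then
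\eqref{W1} with $f=\chi W_01_{\Omega_h}$ yields
\[
\tfrac12\|W_0\|_{L^2}^2=\int_\Omega Wf\,dx\lesssim\delta\ell^{-1}\|W_0\|_{L^2}.
\]
Thus $\|W_0+W_1\|_{L^2}\lesssim\delta/\ell$, and
$\|W\|_{L^2(\Omega_h)}\lesssim\delta/\ell+\ell\|r\|_{L^2(\Omega_h)}$. Optimizing in $n$ proves
\eqref{W3}.

Finally, take $h=1$. For $0<\eta\le\|W\|_{L^\infty}\lesssim1$, choose $\ell\approx\eta$ so that
$|W_2|\le\eta/2$. Then $|\{|W|>\eta\}|\lesssim\min(1,\delta^2\eta^{-4})$. Multiplying by
$\eta^2$ and integrating in $\eta$ gives \eqref{W2}.
\end{proof}

\begin{lemma}\label{tozero}
As $t\to\infty$, we have $\|W\|_{L^2}+\|Z-\xi\|_{L^1}+\|\rho-r\|_{L^1}\to0$. Moreover,
$\FF\to0$ and $\rho\uu\to0$ in $\mathcal D'(\Omega)$.
\end{lemma}

\begin{proof}
Let $\varphi\in C_c^\infty(\Omega;\R^d)$, and let $f(t)$ be one of
\[
\int(P^2-2Pq+q^2),\quad \int(Z-\xi),\quad \int(\rho-r),\quad
\langle\FF,\varphi\rangle,\quad \int\rho\uu\cdot\varphi .
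\]
Then $|f|\lesssim\delta$, by \eqref{W2} and the definition of $\delta$. Also
$|f'|\lesssim1+\delta$, by \eqref{ren}, \eqref{qt} and the momentum equation. So $f$ is square
integrable and uniformly continuous, and therefore tends to zero.
\end{proof}

\subsection{The equation in the mass coordinate}
Let $k=k(z)\in H^2(0,1)$. Up to errors $O(\delta^2\|k\|_{H^2})$, it follows from \eqref{treq},
\eqref{qt} and $|\langle\FF,k\uu\rangle|\lesssim\delta^2\|k\|_{H^2}$ that
\begin{align*}
\frac d{dt}\int_\Omega kP&=\int_\Omega k'Pu_d-(\gamma-1)\int_\Omega kP\dv\uu,\\
\frac d{dt}\int_0^1kq&=\Pi'\int_0^1k+g\int_\Omega kru_d,\\
0&=\int_\Omega kP\dv\uu+\int_\Omega k'Pu_d-g\int_\Omega kru_d .
\end{align*}
We add these identities with the weights $1/\gamma$, $\alpha$, $\alpha$. The terms containing
$\dv\uu$ and $r$ cancel. By \eqref{W1},
\begin{equation}\label{flux}
\Big|\int_\Omega k'Wu_d\,dx\Big|\lesssim\delta^2\|k\|_{H^2}.
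\end{equation}
Hence, for almost every $t$ and all $k\in H^2(0,1)$,
\begin{equation}\label{enth}
\big\langle\partial_t(q+\overline W/\gamma),k\big\rangle
=\int_0^1k'q\,\bar u_d\,dz+\alpha\Pi'\int_0^1k\,dz+O(\delta^2\|k\|_{H^2}).
\end{equation}

To remove the flux in \eqref{enth}, we introduce
\[
\zeta=q_+^{1/\gamma},\qquad X(z,t)=\int_0^z\zeta\,dz',\qquad S(t)=X(1,t).
\]
Lemma \ref{tozero} shows that $S(t)\to S$. Define $Q$ by $Q(X(z,t),t)=q_+(z,t)$, and extend
$Q(\cdot,t)$ by constants outside $[0,S(t)]$. It is continuous and nonincreasing. Where $q>0$,
Taylor's formula gives
\begin{equation}\label{taylor}
\Big|\xi-\zeta-\frac1\gamma q^{-\alpha}W\Big|
\lesssim\zeta\min\Big(\frac{|W|}q,\frac{W^2}{q^2}\Big).
\end{equation}
From $|\xi-\zeta|\le\zeta|W|/q$ and Jensen's inequality $\bar\xi\le\bar P^{1/\gamma}$, we also
get
\begin{equation}\label{slope}
\kappa^{-1}\Big(1-\frac{\overline{|W|}}q\Big)\le\frac{\bar r}\zeta
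\le\kappa\Big(1+\frac{|\overline W|}q\Big).
\end{equation}

The next lemma is the precise form of \eqref{formal} on a layer of mass $\lambda$.

\begin{lemma}\label{layer}
Let $J\subset(0,S)$ be an open interval of length $\lambda$. Put $h=\lambda^\alpha$ and
$z_J(t)=\max\{z\in[0,1]:X(z,t)\le\sup J\}$. Let $L\gtrsim1$ and $N\gtrsim h^{-3/2}$. Assume
that, at all times in a compact interval $I$,
\begin{gather}
Q\approx\lambda\ \text{ on }J,\qquad 1-z\lesssim h\ \text{ whenever }X(z,t)\in J,\label{G1}\\
\int_0^{z_J}q^{-\alpha}dz\lesssim L,\qquad
\|\bar\xi-\zeta\|_{L^1(0,z_J)}+\big|J\setminus(0,S(t))\big|\lesssim N\delta .\label{G2}
\end{gather}
Consider
\[
Q_J(y,t)=\lambda^{-1}Q(\inf J+\lambda y,t),\qquad p_J=\lambda^{-1}\Pi,\qquad
\delta_J=\lambda^{-1}N\delta
\]
as functions of the time $\hat t=Lt/N$, so that $\omega$ is replaced by
$\omega_J=LN\lambda^{-2}\omega$. Then $\Lambda^{-1}\le Q_J\le\Lambda$, and \eqref{H1} and
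\eqref{H2} hold, with $\Lambda$ determined by the constants in the assumptions.
\end{lemma}

\begin{proof}
Note that $q\gtrsim\lambda$ on $[0,z_J]$, that $\lambda\lesssim h\lesssim1$, and that
$\delta_J\,d\hat t=\lambda^{-1}L\delta\,dt$.

{\bf Step 1.} Proof of \eqref{H1}. The bound for $p_J$ follows from \eqref{qt}. Let $s$ be
close to $t$, and put $\eta=\|q(t)-q(s)\|_{L^\infty}\lesssim|\int_s^t\delta|$. By \eqref{G2},
$|X(z,t)-X(z,s)|\le CL\eta$ for $z\le z_J(t)$. Since $Q$ is monotone,
\[
Q(X+CL\eta,s)-\eta\le Q(X,t)\le Q(X-CL\eta,s)+\eta\qquad(X\in J).
\]
Integration over $J$ gives $\|Q(t)-Q(s)\|_{L^1(J)}\lesssim\lambda L\eta$. By subdividing the
time interval we obtain the required $L^1$ bound for $Q_J$. Next,
$\partial_XQ=-g\bar r/\zeta$ on $(0,S(t))$ and $dX=\zeta\,dz$. By \eqref{slope}, \eqref{W1}
and \eqref{G1},
\[
\|\partial_yQ_J\|_{L^2}^2\lesssim h^{-1}\big(h+\lambda^{-2}\delta^2\big)\lesssim1
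\qquad\text{if }\delta_J\le1 .
\]

{\bf Step 2.} A cancellation. Let $\psi\in C_c^\infty(0,1)$ and
$F(X)=\psi((X-\inf J)/\lambda)$. Set
\[
k=F(X(z,t)),\qquad l=\int_z^1F'(X)\,q\,dz',\qquad e=\bar\xi-\zeta .
\]
Both $k$ and $l$ vanish for $z>z_J$. They belong to $H^1(I;H^1)\cap L^\infty(I;H^2)$, so they
can be used as test functions in \eqref{enth} and \eqref{treq}. They satisfy
\[
k_zq+l_z\zeta=0,\qquad \int_0^1k_tq\,dz=-\int_0^1l_zX_t\,dz=\int_0^1l\zeta_t\,dz .
\]
We test \eqref{enth} with $k$ and the equation for $\xi$ with $l$, and add the results. The
first relation cancels the two terms containing $\bar u_d$, and the second cancels
$\int l\zeta_t$. We are left with
\begin{equation}\label{key}
\begin{aligned}
&\frac d{dt}\int_0^1\Big(kq+\frac{k\overline W}\gamma+le\Big)dz-\alpha\Pi'\int_0^1k\,dz\\
&\quad=\int_0^1\Big(\frac{k_t\overline W}\gamma+l_te\Big)dz
+\int_\Omega(\xi-\zeta)u_dl_z\,dx
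+O\big(\delta^2(\|k\|_{H^2}+\|l\|_{L^\infty})\big).
\end{aligned}
\end{equation}

{\bf Step 3.} Proof of \eqref{H2}. On the support of $k$ we have $\zeta\approx\lambda/h$,
$|\zeta_z|\lesssim h^{-1}$ and $|X_t|\lesssim L\delta$, and this support has length $O(h)$.
Consequently,
\begin{align*}
\|k\|_{L^\infty}+h^{-1}\|l\|_{L^\infty}&\lesssim\|\psi\|_{H^1},&
\|k_t\|_{L^\infty}+h^{-1}\|l_t\|_{L^\infty}&\lesssim\lambda^{-1}L\delta\|\psi\|_{H^2},\\
\|l_z\|_{L^\infty}&\lesssim\|\psi\|_{H^2},&
\|k\|_{H^2}&\lesssim\lambda^{-1}h^{-1/2}\|\psi\|_{H^2}.
\end{align*}
By \eqref{W1} and \eqref{G2},
\[
\Big|\int_0^1\Big(\frac{k\overline W}\gamma+le\Big)\Big|\lesssim hN\delta\|\psi\|_{H^1},\qquad
\Big|\int_0^1\Big(\frac{k_t\overline W}\gamma+l_te\Big)\Big|
\lesssim\lambda^{-1}hLN\delta^2\|\psi\|_{H^2}.
\]
Let $\Omega'$ be the part of $\Omega$ where $X\in J$. It lies within distance $O(h)$ of the
lid, so $\|\uu\|_{L^2(\Omega')}\lesssim h\delta$. Interpolation with $L^6$ gives
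$\|\uu\|_{L^3(\Omega')}\lesssim h^{1/2}\delta$. Since $q^{-\alpha}l_z=-k_z$, we deduce from
\eqref{taylor}, \eqref{flux} and \eqref{W2} that
\begin{align*}
\Big|\int_\Omega(\xi-\zeta)u_dl_z\,dx\Big|
&\lesssim\delta^2\|k\|_{H^2}
+(\lambda h)^{-1}\|W\|_{L^3}^2\|\uu\|_{L^3(\Omega')}\|\psi\|_{H^2}\\
&\lesssim\lambda^{-1}h^{-1/2}\delta^2\|\psi\|_{H^2}.
\end{align*}
As $LN\gtrsim h^{-3/2}$, the right-hand side of \eqref{key} is
$O(\lambda^{-1}hLN\delta^2\|\psi\|_{H^2})$. Finally, the change of variables $z\mapsto X$ and
\eqref{G2} give
\begin{align*}
\int_0^1kq\,dz&=\lambda h\Big(\int_0^1\psi Q_J^\alpha\,dy+O(\delta_J\|\psi\|_{H^1})\Big),\\
\int_0^1k\,dz&=h\Big(\int_0^1\psi Q_J^{\alpha-1}dy+O(\delta_J\|\psi\|_{H^1})\Big).
\end{align*}
Dividing \eqref{key} by $\lambda h$, using $|\Pi'|\lesssim\delta$ and integrating in time, we
obtain \eqref{H2}.
\end{proof}

\subsection{Estimates of the lid pressure}
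We now establish the remaining hypothesis \eqref{H3}. The assumption $\gamma<3$ means that
$\alpha<2/3$. We can therefore fix $\nu$ with
\[
\max\Big(\frac52,\,2+\frac{3\alpha}2\Big)<\nu<3 .
\]

\begin{lemma}\label{lid}
For each $K_0\ge1$ there is $\omega_1\in(0,1)$ with the following property. Let
$\sigma=S/(2^n-1)$ for some integer $n\ge1$. If $K_0^{-1}\sigma\le\Pi\le K_0\sigma$ on a
compact interval $I$ and $\omega(I)\le\omega_1\sigma^\nu$, then
\[
\osc_I\Pi\le\sigma\big(\sigma^{-\nu}\omega(I)\big)^{2/5}.
\]
\end{lemma}

\begin{proof}
Constants in this proof may depend on $K_0$. Set
\[
N=\sigma^{-3\alpha/2},\quad L=\sigma^{2+3\alpha/2-\nu},\quad
p=\Pi/\sigma,\quad \hat\delta=N\delta/\sigma,\quad \hat\omega=\sigma^{-\nu}\omega .
\]
In the time $\hat t=Lt/N$, the function $\hat\omega$ is the integral of $\hat\delta^2$, and
\eqref{qt} reads
\begin{equation}\label{qhat}
\|q(t)-q(s)\|_{L^\infty}\lesssim\frac\sigma L\Big|\int_{\hat s}^{\hat t}\hat\delta\Big| .
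\end{equation}
Let $\eps\in(0,1]$ be a small constant, to be fixed in Step 1 before $\omega_1$ is chosen. If
$\hat\delta>\eps$ on $I$, then $\osc_Ip\lesssim\hat\omega(I)/\eps$ by Lemma \ref{good}, and the
claim follows. So we assume that $\hat\delta\le\eps$ at some time in $I$.

{\bf Step 1.} The shape of $q$. Put $H(z)=\sigma^\alpha+1-z$. We claim that
\begin{equation}\label{shape}
q(z,t)^\alpha\approx H(z)\qquad(0\le z\le1,\ t\in I).
\end{equation}
First consider a time at which $\hat\delta\le\eps$. We have $q\ge\Pi\gtrsim\sigma$ and
$-\partial_zq^\alpha=\alpha g\bar r/\zeta$. Thus \eqref{slope} and \eqref{W1} give
$q^\alpha\lesssim H+\delta/\sigma\lesssim H$.

At any time at which $q^\alpha\lesssim H$, and for $\sigma^\alpha\lesssim h\le1$, we have
$r\lesssim P^{1/\gamma}\lesssim h^{1/\alpha-1}+h^{-1}|W|$ on $\Omega_h$. Inserting this into
\eqref{W3} yields
\begin{equation}\label{Wloc}
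\|W\|_{L^2(\Omega_h)}^2\lesssim h^{1+2/\alpha}(\eta_h+\eta_h^2),\qquad
\eta_h:=\delta h^{-1/\alpha-3/2}\lesssim\hat\delta .
\end{equation}
We split $(0,1)$ into dyadic layers, each contained in an interval $(1-h,1)$ and satisfying
$H\approx h$. When $\hat\delta\le\eps$, summing \eqref{Wloc} over these layers gives
\[
\int_z^1\overline{|W|}\,H^{-1/\alpha}\,dz'\lesssim\eps^{1/2}H(z).
\]
Let $3c_0=\min(K_0^{-\alpha},\alpha g/\kappa)$. As long as $q^\alpha\ge c_0H$ on $[z,1]$, the
lower bound in \eqref{slope} implies
\[
q(z)^\alpha\ge\Pi^\alpha+\frac{\alpha g}\kappa(1-z)-Cc_0^{-1/\alpha}\eps^{1/2}H(z)\ge2c_0H(z),
\]
provided that $\eps$ is small. We fix such an $\eps$. By continuity in $z$, \eqref{shape} holds
whenever $\hat\delta\le\eps$.

For an arbitrary $t\in I$, Lemma \ref{good} and \eqref{qhat} provide $t'\in I$ with
\begin{equation}\label{near}
\hat\delta(t')\le\eps,\qquad
\|q(t)-q(t')\|_{L^\infty}\lesssim\frac{\omega_1}\eps\,\frac\sigma L .
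\end{equation}
For small $\omega_1$, this proves \eqref{shape}.

{\bf Step 2.} The hypotheses of Lemma \ref{layer}. By \eqref{shape},
$\int_0^1q^{-\alpha}dz\lesssim\log(2+1/\sigma)\lesssim L$, and \eqref{Wloc} holds at all times
in $I$. The integral of the right-hand side of \eqref{taylor} over a layer where $H\approx h$
is at most
\[
Ch^{1/\alpha}\min\big((\eta_h+\eta_h^2)^{1/2},\,\eta_h+\eta_h^2\big)
\lesssim h^{1/\alpha}\eta_h=\delta h^{-3/2}.
\]
Also $\int_0^1q^{-\alpha}|\overline W|\,dz\lesssim\sigma^{-\alpha/2}\delta$ and
$\|Z-\xi\|_{L^1}\lesssim\delta$. Summing over the layers, we get
\begin{equation}\label{mass}
\|\bar\xi-\zeta\|_{L^1(0,1)}+|S(t)-S|\lesssim N\delta=\sigma\hat\delta .
\end{equation}
Using \eqref{mass} at the time $t'$ of \eqref{near}, we also see that $|S(t)-S|\lesssim\sigma$
for all $t\in I$. By \eqref{shape}, $q\approx\sigma+\int_z^1\zeta\,dz'$. Hence
\[
Q(X,t)\approx\sigma+S-X\qquad(0<X<S).
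\]
Up to their endpoints, the intervals
\[
J_\lambda=(S+\sigma-2\lambda,\ S+\sigma-\lambda),\qquad\lambda=\sigma,2\sigma,\dots,2^{n-1}\sigma,
\]
partition $(0,S)$. We have shown that Lemma \ref{layer} applies to each of them, with the same
$L$, $N$ and $\Lambda$. We denote the rescaled functions by $Q_\lambda$ and
\[
p_\lambda=\frac\sigma\lambda p,\qquad \delta_\lambda=\frac\sigma\lambda\hat\delta,\qquad
\omega_\lambda=\Big(\frac\sigma\lambda\Big)^2\hat\omega,\qquad m_\lambda=Q_\lambda-p_\lambda .
\]

{\bf Step 3.} The volume constraint. We prove by induction on $j\ge0$ that, for $s,t\in I$,
\begin{equation}\label{boot}
|p(t)-p(s)|\le\tfrac12\hat\omega(s,t)^{2/5}\qquad\text{whenever }|\hat t-\hat s|\le2^j .
\end{equation}
For $j=0$, \eqref{qhat} bounds the left-hand side by $C\hat\omega^{1/2}$, which suffices for
small $\omega_1$.

Assume \eqref{boot} for $j$, and let $I'\subset I$ be an interval of $\hat t$-length at most
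$2^{j+1}$. On $I'$ the increments of $p$ are bounded by $\hat\omega^{2/5}$, so those of
$p_\lambda$ are bounded by $\omega_\lambda^{2/5}$. Lemma \ref{driven} gives
\begin{equation}\label{mlam}
\|m_\lambda(t)-m_\lambda(s)\|_{H^{-1}}
\lesssim\frac\sigma\lambda\big(\hat\omega(I')^{2/3}+\hat\delta(s)+\hat\delta(t)\big)
\qquad(s,t\in I').
\end{equation}
Since $q>0$, we have $\int_0^{S(t)}Q^{-1/\gamma}dX=\int_0^1dz=1$. By \eqref{mass} and
$Q\gtrsim\sigma$, this means that
\begin{equation}\label{vol}
\sum_\lambda\lambda^\alpha\int_0^1Q_\lambda(t)^{-1/\gamma}dy=1+O\big(\sigma^\alpha\hat\delta(t)\big).
\end{equation}
Let $s,t\in I'$ satisfy $\hat\delta(s),\hat\delta(t)\le1$. Then
\[
Q_\lambda(t)^{-1/\gamma}-Q_\lambda(s)^{-1/\gamma}
=-a_\lambda\Big(m_\lambda(t)-m_\lambda(s)+\frac\sigma\lambda\big(p(t)-p(s)\big)\Big),
\]
where $a_\lambda\approx1$, and both $a_\lambda$ and $m_\lambda(t)-m_\lambda(s)$ are bounded in
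$H^1$. We subtract \eqref{vol} at the two times. All the coefficients of $p(t)-p(s)$ have the
same sign, and the one with $\lambda=\sigma$ has size $\sigma^\alpha$. Therefore, by Lemma
\ref{interp} and \eqref{mlam},
\begin{align*}
|p(t)-p(s)|&\lesssim\hat\delta(s)+\hat\delta(t)+\sum_\lambda\Big(\frac\lambda\sigma\Big)^\alpha
\|m_\lambda(t)-m_\lambda(s)\|_{H^{-1}}^{3/4}\\
&\lesssim\hat\omega(I')^{1/2}+\hat\delta(s)^{3/4}+\hat\delta(t)^{3/4}.
\end{align*}
The geometric sum is bounded because $\alpha<3/4$. Now Lemma \ref{good} with
$\eta=\hat\omega(I')^{4/7}$ shows that
\[
\osc_{I'}p\le C\hat\omega(I')^{3/7}\le\tfrac12\hat\omega(I')^{2/5},
\]
if $\omega_1$ is small, independently of $j$. This proves \eqref{boot} for $j+1$, and the lemma
follows.
\end{proof}

The next estimate makes no assumption on the size or the sign of $\Pi$.

\begin{lemma}\label{holder}
Let $\beta=1/\nu\in(\frac13,\frac25)$. If $I$ is a compact interval with $\omega(I)\le1$, then
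$\osc_I\Pi\lesssim\omega(I)^\beta$.
\end{lemma}

\begin{proof}
Write $\omega=\omega(I)$, let $\Pi(t_0)=\max_I\Pi$, and let $C_1\ge4$ be a large constant.

Suppose first that $\Pi(t_0)\ge C_1\omega^\beta$. Since $\Pi$ is bounded, there is
$\sigma=S/(2^n-1)$ with $\sigma\approx\Pi(t_0)$. Let $I'$ be the largest subinterval of $I$
containing $t_0$ on which $\Pi\ge\Pi(t_0)/2$. For large $C_1$, Lemma \ref{lid} applies on $I'$
with a fixed $K_0$, and gives
\[
\osc_{I'}\Pi\le\sigma(\sigma^{-\nu}\omega)^\beta=\omega^\beta\le\Pi(t_0)/4 .
\]
By continuity, $I'=I$, and the claim follows.

Suppose now that $\Pi<C_1\omega^\beta$ on $I$. If $\Pi<0$ at some time, then $q\le\Pi/2$ on an
interval of length $\gtrsim|\Pi|$, because $q$ is uniformly Lipschitz. Since $\bar P\ge0$,
\eqref{W1} gives $|\Pi|^3\lesssim\delta^2$. Hence $|\Pi|\lesssim\omega^\beta$ at all times at
which $\delta\le\omega^{3/5}$. Lemma \ref{good} with $\eta=\omega^{3/5}$ completes the proof.
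\end{proof}

\subsection{Proof of Theorem \ref{main}}
By Lemma \ref{holder}, $\Pi(t)$ has a limit as $t\to\infty$. Fix $S_1\in(0,S)$ and let
$J=(0,S_1)$. In this paragraph constants may depend on $S_1$. For large $t$ we have
$S(t)\ge(S+S_1)/2$. Since $\zeta$ is nonincreasing,
\[
\zeta(z,t)\ge\int_z^1\zeta\,dz'\ge\frac{S-S_1}2\qquad(z\le z_J(t)).
\]
So \eqref{G1} holds. By \eqref{taylor}, \eqref{W1} and \eqref{W2}, \eqref{G2} holds with $L=N$
equal to any constant that is at least $1$. If this constant is large, Lemma \ref{holder} gives
\eqref{H3} for $p_J$ and $\omega_J$. Thus Lemmas \ref{layer} and \ref{driven} apply on every
compact interval $I\subset[T,\infty)$, once $T$ is large. We combine \eqref{mest} with
\eqref{H1} and Lemma \ref{good}, taking $\eta=\omega_J(I)^{1/2}$. This yields
\[
\big\|(Q-\Pi)(t)-(Q-\Pi)(s)\big\|_{H^{-1}(J)}\lesssim\omega(s,t)^{1/2}\qquad(T\le s\le t).
\]
As $S_1$ is arbitrary, $Q(t)$ converges in $\mathcal D'(0,S)$ to some $Q_\infty$.

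The family $q(\cdot,t)$ is relatively compact in $C[0,1]$. Let $q_*$ be its limit along a
sequence $t_n\to\infty$. By Lemma \ref{tozero}, $q_*\ge0$, and the function
$X_*(z)=\int_0^zq_*^{1/\gamma}dz'$ satisfies $X_*(1)=S$. It is strictly increasing where
$X_*<S$. Passing to the limit in the definition of $Q$, we get $q_*=Q_\infty\circ X_*$ there,
so that
\[
X_*^{-1}(X)=\int_0^XQ_\infty^{-1/\gamma}\,dX'\qquad(0\le X<S).
\]
Hence $Q_\infty$ determines $q_*$ below the height $\int_0^SQ_\infty^{-1/\gamma}dX$. Above this
height $q_*$ vanishes. The limit point is therefore unique, and $q(t)$ converges uniformly to a
Lipschitz function $q_\infty\ge0$.

Set $Z_\infty=q_\infty^{1/\gamma}$ and $\rho_\infty=-q_\infty'/g$. This is a hydrostatic state.
By Lemma \ref{tozero}, $P\to q_\infty$ in $L^2$ and $Z\to Z_\infty$ in $L^1$. The same lemma
gives
\[
gr=-\partial_zP-\FF\cdot e_d\to g\rho_\infty\qquad\text{in }\mathcal D'(\Omega),
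\]
as well as $\rho-r\to0$ and $\rho\uu\to0$ in $\mathcal D'(\Omega)$. The uniform bounds in
\eqref{energy} turn these into the convergences stated in the theorem. The inequalities
$\kappa^{-1}Z\le\rho\le\kappa Z$ pass to the limit. \qed

\section{The proof of Theorem \ref{main2}}

Consider
\[
R(t)=E(t)-\int_\Omega\Big(\frac P{\gamma-1}+g\rho z\Big)dx
=\int_\Omega\Big(\frac12\rho|\uu|^2+\frac{Z^\gamma-P}{\gamma-1}\Big)dx .
\]
The energy has an essential limit because it is monotone. The subtracted integral converges by
Section 4.4. Thus $R$ has an essential limit. Since
$0\le R\lesssim\|\nabla\uu\|_{L^2}^2+\cX$ is integrable on $(0,\infty)$, this limit is zero.
Finally, $(Z-\xi)^\gamma\le Z^\gamma-P$, and $\xi\to Z_\infty$ in $L^\gamma$ because $\xi$ is
bounded and converges in $L^1$. The theorem follows. \qed

\end{document}
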